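\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,array}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\def\lm{\lambda}
\def\K{\mathbf K}
\def\Z{\mathbf Z}
\def\U{\mathcal U}
\def\g{\mathfrak g}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rr}{r}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}

\renewcommand{\labelenumi}{{\rm\theenumi}}
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}

\title{A local criterion for Weyl modules for groups of all types}
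\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a universal Chevalley group over an algebraically closed field of
characteristic $p$. Shchigolev conjectured a basis-free algorithm that decides
whether a vector $Fe^+_\omega$ of the Weyl module $\Delta(\omega)$ is nonzero,
and proved it correct in type A. We settle the conjecture for all $G$ and $p$:
it is true exactly when all fundamental Weyl modules of $G$ are irreducible,
so it has counterexamples for every $p>0$. One explicit substitution in the
input makes the algorithm correct for all $G$, $p$ and $\omega$.
Without this substitution, the algorithm is correct for every $G$ when all
coefficients of $\omega$ are at least $1$ if $p\ne3$, and at least $2$ if $p=3$.
These bounds are optimal for every $p>0$.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Fix an algebraically closed field $\K$ of characteristic $p\ge0$ and a root
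system $\Sigma$, with positive roots $\Sigma^+$ and simple roots
$\alpha_1,\ldots,\alpha_\ell$ numbered as in~\cite{Bourbaki}. Let $G$ be the
universal Chevalley group of type $\Sigma$ over $\K$, with maximal torus $T$
and root elements $x_\alpha(t)$. We keep the notation of~\cite{Shchigolev}.
Thus $\U$ is the hyperalgebra of $G$, generated by the divided powers
$X_{\alpha,m}$ of the root vectors of a Chevalley basis. The subalgebra $\U^-$
has the basis
\begin{equation}\label{eq:PBW}
\prod\nolimits_{\alpha\in\Sigma^+}X_{-\alpha,m_\alpha},\qquad m_\alpha\ge0,
\end{equation}
where the order of the factors is fixed, and $\U^0$ is the hyperalgebra of $T$.
A {\it weight element} of $\U$ is an element homogeneous for the grading by
the root lattice.

The set of dominant weights is $X^+(T)$, the fundamental weights are
$\omega_1,\ldots,\omega_\ell$, and $\rho$ is their sum. The {\it coefficients}
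of $\omega=a_1\omega_1+\cdots+a_\ell\omega_\ell$ are the integers $a_i$.
A dominant weight is {\it regular} if none of its coefficients is zero.
For dominant $\omega$, we have the Weyl module $\Delta(\omega)$ with highest
weight vector $e^+_\omega$, its contravariant dual $\nabla(\omega)$, and the
simple module $L(\omega)$, which we view as the socle of $\nabla(\omega)$.
A weight vector is {\it primitive} if it is killed by all $X_{\alpha,m}$ with
$\alpha\in\Sigma^+$ and $m>0$.

A weight vector of $L(\omega)$ is nonzero precisely when raising operators
take it to a nonzero vector of weight $\omega$. Shchigolev~\cite{Shchigolev}
proposed a similar test for a vector $Fe^+_\omega$ of $\Delta(\omega)$, where
$F\in\U^-$. Besides raising $F$, one is allowed to subtract dominant weights
from $\omega$. The two versions of this proposal are
Conjectures~\ref{conj:A} and~\ref{conj:B} below. He showed that a vector
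passing the test is nonzero for any $G$. His main theorem is the converse for
$G=A_\ell(\K)$, proved by means of flows and standard tableaux. We know of no
later result on the remaining types.

In Section~\ref{sec:conj}, we find exactly which vectors pass the test
(Theorem~\ref{thm:reducible}). It follows that the two conjectures are
equivalent, and that they hold for $G$ if and only if all $\Delta(\omega_i)$
are irreducible (Theorem~\ref{thm:answer}). For simple $G$, the
characteristics in which they fail are listed in Table~1. A counterexample
that can be checked by hand is given in Section~\ref{sec:example}.

In Section~\ref{sec:arbitrary}, we repair the test. We define an explicit
substitution $(F,\omega)\mapsto(\widetilde F,\widetilde\omega)$ such that
$Fe^+_\omega\ne0$ if and only if $(\widetilde F,\widetilde\omega)$ passes the
test (Theorem~\ref{thm:universal}). This holds for every $G$, every $p>0$ and
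every $\omega$.

Section~\ref{sec:regular} shows that the substitution is rarely needed. For
every $G$, the original conjectures hold at all regular weights if $p\ne3$,
and at all weights with coefficients at least $2$ if $p=3$
(Theorem~\ref{thm:regular}). For classical groups, regularity is enough also
when $p=3$, while for $G_2$ it is not. We do not decide whether it is enough
for $F_4$, $E_6$, $E_7$ and $E_8$ when $p=3$, nor do we list all singular
weights at which the conjectures hold. Theorem~\ref{thm:universal} applies to
all these weights.

Our method is to multiply co-Weyl modules inside $\K[G]$. It rests on the
surjectivity theorem of Ramanan and Ramanathan~\cite{RR}, and the substitution
comes from the identity of Andersen~\cite{Andersen} and Haboush~\cite{Haboush}.
The algebra generated by the $L(\omega_i)$ is of the kind studied by
Grosshans~\cite{Grosshans}. The equality
$\St\cdot L(\omega_i)=\nabla((p-1)\rho+\omega_i)$ for the Steinberg module
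$\St$, a special case of Corollary~\ref{cor:Steinberg}, can also be deduced
from the good filtrations found in~\cite[\S4]{BNPS}, except for $E_7$ and
$E_8$ with $p=2$. Section~\ref{sec:notation} collects the notation.

\section{The conjectures and their solution}\label{sec:conj}

\subsection{Conjectures}
Let $F\in\U^-$, $\alpha\in\Sigma^+$ and $m\ge0$. Modulo the left ideal
generated by the $X_{\beta,k}$ with $\beta\in\Sigma^+$ and $k>0$, we can write
$X_{\alpha,m}F$ as $\sum_jF_jH_j$ with $F_j\in\U^-$ and $H_j\in\U^0$. Put
$\rr^\omega_{\alpha,m}(F):=\sum_j\omega(H_j)F_j$. The operator
$\rr^\omega_{\alpha,m}$ raises weights by $m\alpha$, and
\begin{equation}\label{eq:r}
X_{\alpha,m}Fe^+_\omega=\rr^\omega_{\alpha,m}(F)\,e^+_\omega .
\end{equation}
Following~\cite{Shchigolev}, we allow two kinds of steps on
$\U^-\times X^+(T)$:
\begin{itemize}
\item[(a)] $(F,\omega)\mapsto(\rr^\omega_{\alpha,m}(F),\omega)$;
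\item[(b)] $(F,\omega)\mapsto(F,\omega-\delta)$, where $\delta$ and
$\omega-\delta$ are dominant.
\end{itemize}
A pair is {\it reducible} if finitely many steps take it to a pair $(c,0)$
with $c\in\K^*$. It is {\it simply reducible} if this can be done with $m=1$
in every step~(a).

\begin{conjecture}[\cite{Shchigolev}]\label{conj:A}
For $\omega\in X^+(T)$ and a weight element $F\in\U^-$, the vector
$Fe^+_\omega$ is nonzero exactly when $(F,\omega)$ is reducible.
\end{conjecture}

\begin{conjecture}[\cite{Shchigolev}]\label{conj:B}
The same is true with ``simply reducible'' in place of ``reducible''.
\end{conjecture}

We say that a conjecture {\it holds at $\omega$} if it is true for this
$\omega$ and all $F$.

\subsection{Products of co-Weyl modules}\label{sec:products}
The pairing between a module and its contravariant dual satisfies
$\<X_{-\alpha,m}f,v\>=\<f,X_{\alpha,m}v\>$. We identify $f\in\nabla(\omega)$
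with the function $g\mapsto\<f,ge^+_\omega\>$ on $G$. The action of $G$ on
$\nabla(\omega)$ then comes from an action on $\K[G]$ by algebra
automorphisms, and the $X_{\alpha,1}$ act by derivations. Let
$f_\omega\in\nabla(\omega)$ be the vector of weight $\omega$ with
$f_\omega(1)=1$. It generates $L(\omega)$.

A primitive vector $u$ of weight $\kappa$ in a finite-dimensional $G$-module
$N$ defines a homomorphism $\Delta(\kappa)\to N$. Its transpose maps the
contravariant dual of $N$ to $\nabla(\kappa)$ by
\begin{equation}\label{eq:transpose}
x\mapsto\bigl(g\mapsto\<x,gu\>\bigr).
\end{equation}
For $u=e^+_\lm\otimes e^+_\mu$, this is the multiplication of functions
$\nabla(\lm)\otimes\nabla(\mu)\to\nabla(\lm+\mu)$. Clearly
$f_\lm f_\mu=f_{\lm+\mu}$. For $F\in\U^-$, the vector
$F(e^+_\delta\otimes e^+_{\omega-\delta})$ is the sum of
$e^+_\delta\otimes Fe^+_{\omega-\delta}$ and of tensors whose first factor has
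weight less than $\delta$. Hence
\begin{equation}\label{eq:b}
\<f_\delta f,Fe^+_\omega\>=\<f,Fe^+_{\omega-\delta}\>
\qquad\text{for }f\in\nabla(\omega-\delta).
\end{equation}
In other words, multiplication by $f_\delta$ is the transpose of the map
$d^{\,\omega}_\delta$ of~\cite{Shchigolev}.

The product of two spaces of functions means the span of the products of their
elements. We use two known facts.

\begin{proposition}\label{prop:known}${}$
\begin{enumerate}
\item\label{known:RR} $\nabla(\lm)\nabla(\mu)=\nabla(\lm+\mu)$ for all dominant
$\lm$ and $\mu$ {\rm(\cite{RR}, \cite[II.14.20]{Jantzen}).}
\item\label{known:Curtis} If $p=0$ or all coefficients of $\lm$ are less than
$p$, then $L(\lm)$ is generated from $f_\lm$ by the operators $X_{-\alpha,1}$
with $\alpha\in\Sigma^+$ {\rm(}Curtis; see {\rm\cite[II.3.14--15]{Jantzen}).}
\end{enumerate}
\end{proposition}

\begin{definition}\label{def:complete}
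For a dominant weight $\omega=a_1\omega_1+\cdots+a_\ell\omega_\ell$, put
$$
S(\omega):=L(\omega_1)^{a_1}\cdots L(\omega_\ell)^{a_\ell}\subset\nabla(\omega),
$$
where $S(0)=\K$. We call $\omega$ complete if $S(\omega)=\nabla(\omega)$.
\end{definition}

Note that $S(\omega)$ is a $G$-submodule containing $f_\omega$, and that
$S(\lm)S(\mu)=S(\lm+\mu)$.

\begin{lemma}\label{lem:span}
Let $M$ be a $G$-submodule of $\nabla(\lm)$. Then $L(\omega_i)M$ is spanned by
the vectors $X_{-\beta_1,1}\cdots X_{-\beta_s,1}(f_{\omega_i}f)$, where
$f\in M$, $s\ge0$ and $\beta_1,\ldots,\beta_s\in\Sigma^+$.
\end{lemma}
\begin{proof}
Let $N\subset L(\omega_i)M$ be the span of these vectors. The space
$\{x\in L(\omega_i)\mid xM\subset N\}$ contains $f_{\omega_i}$. It is stable
under every $X_{-\beta,1}$, since
$(X_{-\beta,1}x)f=X_{-\beta,1}(xf)-x(X_{-\beta,1}f)$. By
Proposition~\ref{prop:known}\ref{known:Curtis}, it is all of $L(\omega_i)$.
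\end{proof}

\subsection{Reducible pairs}

\begin{theorem}\label{thm:reducible}
For $\omega\in X^+(T)$ and a weight element $F\in\U^-$, the following are
equivalent:
\begin{enumerate}
\item\label{red:1} $(F,\omega)$ is simply reducible;
\item\label{red:2} $(F,\omega)$ is reducible;
\item\label{red:3} $\<S(\omega),Fe^+_\omega\>\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Obviously \ref{red:1} implies \ref{red:2}. Condition~\ref{red:3} holds for a
pair $(c,0)$ with $c\ne0$. If it holds after a step, then it holds before that
step. For~(a), this follows from~\eqref{eq:r} and
$X_{-\alpha,m}S(\omega)\subset S(\omega)$. For~(b), it follows
from~\eqref{eq:b} and $f_\delta S(\omega-\delta)\subset S(\omega)$.
So \ref{red:2} implies \ref{red:3}.

Assume \ref{red:3}. We prove \ref{red:1} by induction on the sum of the
coefficients of $\omega$. If $\omega=0$, then $F$ has weight $0$ and belongs
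to $\K^*$. Otherwise choose $i$ with $\omega-\omega_i$ dominant, so that
$S(\omega)=L(\omega_i)S(\omega-\omega_i)$. Lemma~\ref{lem:span} gives
$f\in S(\omega-\omega_i)$ and positive roots $\beta_1,\ldots,\beta_s$ with
$$
\<X_{-\beta_1,1}\cdots X_{-\beta_s,1}(f_{\omega_i}f),Fe^+_\omega\>\ne0 .
$$
Put $F':=\rr^\omega_{\beta_s,1}\cdots\rr^\omega_{\beta_1,1}(F)$.
By~\eqref{eq:r} and~\eqref{eq:b}, the left-hand side equals
$\<f,F'e^+_{\omega-\omega_i}\>$. By induction, $(F',\omega-\omega_i)$ is
simply reducible. This pair is obtained from $(F,\omega)$ by $s$ steps~(a)
with $m=1$ and one step~(b).
\end{proof}

\begin{corollary}\label{cor:complete}
Each of Conjectures~\ref{conj:A} and~\ref{conj:B} holds at $\omega$ if and
only if $\omega$ is complete.
\end{corollary}
\begin{proof}
The annihilator of $S(\omega)$ in $\Delta(\omega)$ is a $T$-submodule, and it
is zero exactly when $\omega$ is complete. Every weight vector of
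$\Delta(\omega)$ has the form $Fe^+_\omega$ for a weight element $F\in\U^-$.
Now apply Theorem~\ref{thm:reducible}.
\end{proof}

The reducible fundamental Weyl modules are known. For the next proposition,
see~\cite[II.8.21]{Jantzen} and~\cite{GGN} in types B and D,
\cite{PS} in type C, and the table in~\cite[p.~299]{JantzenH1} in the
exceptional types.

\begin{proposition}\label{prop:fundamental}
Let $\Sigma$ be irreducible. Some $\Delta(\omega_i)$ is reducible if and only
if $p$ is one of the primes in Table~1. In type $E_8$, the module
$\Delta(\omega_8)$ is always irreducible, $\Delta(\omega_1)$ is irreducible
for $p\ne2$, and $\Delta(\omega_4)$ is irreducible for $p\ne2,3,5,13,19$.
\end{proposition}

\begin{center}
\extrarowheight=2pt
\begin{tabular}{|l|l|}
\hline
$\Sigma$ & $p$\\
\hline
$A_\ell$ & none\\
$B_\ell$ $(\ell\ge2)$, $D_\ell$ $(\ell\ge4)$ & $2$\\
$C_\ell$ $(\ell\ge2)$ & all primes $p\le\ell$\\
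$G_2$, $F_4$, $E_6$ & $2,3$\\
$E_7$ & $2,3,7,13$\\
$E_8$ & $2,3,5,7,13,19$\\
\hline
\multicolumn{2}{c}{\footnotesize Table 1}
\end{tabular}
\end{center}

\begin{theorem}\label{thm:answer}
Each of Conjectures~\ref{conj:A} and~\ref{conj:B} holds for $G$ if and only if
$\Delta(\omega_1),\ldots,\Delta(\omega_\ell)$ are irreducible. Thus both
conjectures are false if $p$ appears in Table~1 for some component of
$\Sigma$, and both are true otherwise.
\end{theorem}
\begin{proof}
As $S(\omega_i)=L(\omega_i)$, the weight $\omega_i$ is complete exactly when
$\Delta(\omega_i)$ is irreducible. If all $\omega_i$ are complete, then so are
all dominant weights by Proposition~\ref{prop:known}\ref{known:RR}. It remains
to use Corollary~\ref{cor:complete} and Proposition~\ref{prop:fundamental}.
\end{proof}

The first row of Table~1 gives the main theorem of~\cite{Shchigolev}. The
group $C_p(\K)$ is a counterexample in characteristic $p$.

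\subsection{Example for $G=B_2(\K)$ and $p=2$}\label{sec:example}
Let $\alpha$ be the short simple root and $\beta$ the long one. Take
$\omega=b\omega_\beta$ with $b\ge1$ and $F=X_{-\alpha-\beta,1}$. Since
$X_{-\alpha,1}e^+_\omega=0$, the vector $Fe^+_\omega$ spans the weight space
of weight $\omega-\alpha-\beta$. This space is nonzero, so $Fe^+_\omega\ne0$.

Steps~(b) lead only to weights $\omega'=b'\omega_\beta$, and for these
\begin{gather*}
\rr^{\omega'}_{\alpha,1}(F)=\pm2X_{-\beta,1}=0,\qquad
\rr^{\omega'}_{\alpha+\beta,1}(F)=2b'=0,\\
\rr^{\omega'}_{\beta,1}(F)=\pm X_{-\alpha,1},\qquad
\rr^{\omega'}_{\alpha,1}(X_{-\alpha,1})=0 .
\end{gather*}
All other steps~(a) with $m>0$ give zero on $F$ and $X_{-\alpha,1}$ for
reasons of weight. Hence $(F,\omega)$ is not reducible. In particular, the
conjectures can fail at arbitrarily large singular weights.

\section{Criterion for arbitrary $G$}\label{sec:arbitrary}

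\subsection{Enlarging a complete weight}

\begin{lemma}\label{lem:enlarge}
Let $\omega=a_1\omega_1+\cdots+a_\ell\omega_\ell$ be dominant.
\begin{enumerate}
\item\label{enl:1} If $\Delta(\omega)$ is irreducible, then $\omega$ is complete.
\item\label{enl:2} If $\omega$ is complete, $a_i>0$ and
$L(\omega_i)\nabla(\omega_j)\subset L(\omega_j)\nabla(\omega_i)$, then
$\omega+\omega_j$ is complete.
\item\label{enl:3} If $\omega$ is complete and regular, then every weight of
$\omega+X^+(T)$ is complete.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~\ref{enl:1} holds because $S(\omega)\ne0$. In~\ref{enl:2},
Proposition~\ref{prop:known}\ref{known:RR} gives
\begin{align*}
\nabla(\omega+\omega_j)&=S(\omega)\nabla(\omega_j)
=S(\omega-\omega_i)L(\omega_i)\nabla(\omega_j)\\
&\subset S(\omega-\omega_i)\nabla(\omega_i)L(\omega_j)
\subset\nabla(\omega)L(\omega_j)=S(\omega+\omega_j).
\end{align*}
Part~\ref{enl:3} follows by repeated use of~\ref{enl:2} with $j=i$.
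\end{proof}

For $p>0$, the Steinberg module $\St=\Delta((p-1)\rho)$ is irreducible
\cite[II.3.18]{Jantzen}. This gives the following.

\begin{corollary}\label{cor:Steinberg}
If $p>0$, then every weight of $(p-1)\rho+X^+(T)$ is complete.
\end{corollary}

\subsection{The corrected algorithm}
Let $p>0$. Denote by $F\mapsto F^{[p]}$ the $\K$-linear operator on $\U^-$
that multiplies all $m_\alpha$ in~\eqref{eq:PBW} by $p$. Put
\begin{equation}\label{eq:tilde}
F_0:=\prod\nolimits_{\alpha\in\Sigma^+}X_{-\alpha,p-1},\qquad
\widetilde F:=F^{[p]}F_0,\qquad\widetilde\omega:=(p-1)\rho+p\omega .
\end{equation}
If $F$ is a weight element, then so is $\widetilde F$.

\begin{lemma}\label{lem:Frobenius}
For $F\in\U^-$, we have $Fe^+_\omega\ne0$ if and only if
$\widetilde Fe^+_{\widetilde\omega}\ne0$.
\end{lemma}
\begin{proof}
Let $\Delta(\omega)^{[1]}$ be the Frobenius twist of $\Delta(\omega)$. On it,
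$X_{\alpha,m}$ acts as $X_{\alpha,m/p}$ if $p\mid m$ and as zero otherwise.
The Andersen--Haboush identity~\cite[II.3.19]{Jantzen} gives
$\Delta(\widetilde\omega)\cong\St\otimes\Delta(\omega)^{[1]}$, where
$e^+_{\widetilde\omega}$ corresponds to $s^+\otimes e^+_\omega$ for a highest
weight vector $s^+$ of $\St$.

By Proposition~\ref{prop:known}\ref{known:Curtis}, the elements~\eqref{eq:PBW}
with all $m_\alpha<p$, applied to $s^+$, span $\St$. The resulting vectors
form a basis, since $\dim\St=p^{|\Sigma^+|}$. Hence $s^-:=F_0s^+$ is a nonzero
vector of the lowest weight $-(p-1)\rho$. The factors of $F_0$ act only on the
first tensor factor, so $F_0(s^+\otimes e^+_\omega)=s^-\otimes e^+_\omega$.
As $s^-$ is killed by all $X_{-\alpha,m}$ with $\alpha\in\Sigma^+$ and $m>0$,
we have $X_{-\alpha,pm}(s^-\otimes v)=s^-\otimes X_{-\alpha,m}v$, where the
right-hand side uses the untwisted action. Therefore
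$\widetilde F(s^+\otimes e^+_\omega)=s^-\otimes Fe^+_\omega$.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $G$ and $p>0$ be arbitrary, $\omega\in X^+(T)$, and let $F\in\U^-$ be a
weight element. Then $Fe^+_\omega\ne0$ if and only if
$(\widetilde F,\widetilde\omega)$ is simply reducible, and also if and only if
this pair is reducible.
\end{theorem}
\begin{proof}
By Corollaries~\ref{cor:complete} and~\ref{cor:Steinberg}, both conjectures
hold at $\widetilde\omega$. Now apply Lemma~\ref{lem:Frobenius}.
\end{proof}

Like the original test, this one is a finite search carried out in $\U$,
with no reference to a basis of $\Delta(\omega)$. For $p=0$, no correction is
needed by Theorem~\ref{thm:answer}.

\section{Criterion for regular weights}\label{sec:regular}

By Lemma~\ref{lem:enlarge}\ref{enl:3}, all regular weights are complete as
soon as $\rho$ is. Most of the work concerns types $C_\ell$ and $E_8$.

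\subsection{Good filtrations}
Recall that a good filtration has factors $\nabla(\nu)$, a Weyl filtration has
factors $\Delta(\nu)$, and a tilting module has both. Each of these three
classes of modules is closed under tensor products~\cite{Mathieu} and direct
summands. If $N$ has a Weyl filtration and $M$ has a good filtration, then
$\operatorname{Ext}^1_G(N,M)=0$ \cite[II.4.13, II.4.16]{Jantzen}. In a tilting
module, a nonzero vector of maximal weight $\nu$ generates a copy of
$\Delta(\nu)$. The following observation is standard.

\begin{lemma}\label{lem:onto}
Let $M$ be a finite-dimensional module with a good filtration. A homomorphism
$\phi:M\to\nabla(\kappa)$ is surjective if it is nonzero on some primitive
vector $x$ of weight $\kappa$.
\end{lemma}
\begin{proof}
Reordering the filtration~\cite[II.4.16]{Jantzen}, we get submodules
$M'\subset M''$ such that $M'$ has factors $\nabla(\nu)$ with $\nu<\kappa$,
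the module $M''/M'$ is a direct sum of copies of $\nabla(\kappa)$, and $M/M''$
has factors $\nabla(\nu)$ with $\nu\not\le\kappa$. The last module has no
nonzero primitive vector of weight $\kappa$, so $x\in M''$. Moreover
$\phi(M')=0$, as $\kappa$ is not a weight of $M'$. Hence $\phi$ induces a
nonzero map $M''/M'\to\nabla(\kappa)$. It is surjective because all
endomorphisms of $\nabla(\kappa)$ are scalar.
\end{proof}

\subsection{The case $G=C_\ell(\K)$}
Here $G=\Sp(V)$ with $\dim V=2\ell$, and
$\omega_k=\epsilon_1+\cdots+\epsilon_k$. We write $\Delta_2(t)$ for the Weyl
module of $\SL_2$ with highest weight $t$. We need Howe duality in the
following form, due to Adamovich and Rybnikov~\cite{AR}; see also~\cite{Foulle}.

\begin{proposition}\label{prop:Howe}
For a symplectic space $V$ of dimension $2n$, the exterior algebra $\Lambda V$
carries an action of $\SL_2$ that commutes with $\Sp(V)$ and has the following
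properties. The space $\Lambda^jV$ is the $\SL_2$-weight space of weight
$n-j$. The module $\Lambda V$ is tilting for each of the two groups. For an
orthogonal decomposition $V=V'\oplus V''$, we have
$\Lambda V\cong\Lambda V'\otimes\Lambda V''$ as modules for
$\SL_2\times\Sp(V')\times\Sp(V'')$. Finally, for $1\le k\le n$, the module
$\Delta(\omega_k)$ is isomorphic to
$\Hom_{\SL_2}(\Delta_2(n-k),\Lambda V)\subset\Lambda^kV$.
\end{proposition}

Fix $k$ with $2\le k\le\ell$ and put $m:=\ell-k+1$. Let $V'$ be the sum of the
weight spaces of $V$ of weights $\pm\epsilon_1,\ldots,\pm\epsilon_{k-1}$, and
let $V''$ be its orthogonal complement. Then $\dim V''=2m$.

\begin{lemma}\label{lem:restriction}
The restriction of $\Delta(\omega_k)$ to $\Sp(V'')$ has a good filtration.
\end{lemma}
\begin{proof}
For an $\SL_2$-module $N$, consider the $\Sp(V'')$-module
$$
\Phi(N):=\Hom_{\SL_2}(\Delta_2(m-1)\otimes N,\Lambda V'').
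$$
By Proposition~\ref{prop:Howe}, we have
$\Delta(\omega_k)\cong\Phi((\Lambda V')^*)$, the module $(\Lambda V')^*$ has a
Weyl filtration, and $\Phi$ is exact on modules with a Weyl filtration. So it
suffices to show that each $\Phi(\Delta_2(t))$ has a good filtration.

Let $E^{(r)}$ be the raising divided powers of $\SL_2$. By the universal
property of $\Delta_2(m-1)$, the space $\Phi(N)$ consists of the linear maps
$N\to\Lambda V''$ that raise weights by $m-1$ and commute with all $E^{(r)}$.
The module $\Delta_2(t)$ has the basis $E^{(r)}w$, $0\le r\le t$, where $w$
has weight $-t$. Thus $\Phi(\Delta_2(t))$ is the space of vectors
$y\in\Lambda V''$ of weight $m-1-t$ such that $E^{(r)}y=0$ for $r>t$. This
condition is automatic, since $m-1-t+2r$ exceeds the largest weight $m$ of
$\Lambda V''$. Hence $\Phi(\Delta_2(t))\cong\Lambda^{t+1}V''$, which is tilting.
\end{proof}

\begin{lemma}\label{lem:C}
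For $G=C_\ell(\K)$ and any $p$, the weight $\rho$ is complete.
\end{lemma}
\begin{proof}
The weight $\omega_1$ is complete. By induction on $k$, it is enough to prove
$$
\nabla(\mu+\omega_k)=L(\omega_k)\nabla(\mu),\qquad\text{where }
\mu:=\omega_1+\cdots+\omega_{k-1}.
$$
Let $B$ be the negative Borel subgroup and $Q\supset B$ the parabolic subgroup
with Levi factor $Q_0=Z\times\Sp(V'')$, where $Z=(\K^*)^{k-1}$. Then $\mu$ is
a character of $Q$. If $\nu$ is dominant for $Q_0$, let
$\nabla_0(\nu):=\ind_B^Q\nu$ be the corresponding co-Weyl module of $Q_0$.

Decompose $\Delta(\omega_k)\subset\Lambda^kV$ into weight spaces for $Z$. By
Lemma~\ref{lem:restriction}, each of them has a good filtration as a
$Q_0$-module, and the unipotent radical of $Q$ lowers the $Z$-weights. The
highest $Z$-weight space is $\nabla_0(\omega_k)\cong V''$. We get an exact
sequence of $Q$-modules
$$
0\to N\to\Delta(\omega_k)\to\nabla_0(\omega_k)\to0,
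$$
where $N$ is filtered by modules $\nabla_0(\nu)$ with $\nu$ a weight of
$\Lambda^kV$.

The coordinates of such a $\nu$ lie in $\{0,\pm1\}$. Hence the $i$th
coefficient of $\nu+\mu$ is at least $-1$ for $i<k$, and it is nonnegative for
$i\ge k$. So either $\nu+\mu$ is dominant or one of its coefficients is $-1$.
By Kempf's theorem and~\cite[II.4.5--6, II.5.4]{Jantzen},
$$
R^1\ind_Q^G(\nabla_0(\nu)\otimes\mu)\cong R^1\ind_B^G(\nu+\mu)=0.
$$
Therefore $R^1\ind_Q^G(N\otimes\mu)=0$. Tensoring the exact sequence with
$\mu$ and inducing to $G$, we obtain a surjection
$\Delta(\omega_k)\otimes\nabla(\mu)\to\nabla(\mu+\omega_k)$. A homomorphism
between these two modules is determined by its restriction to the
one-dimensional weight space of weight $\mu+\omega_k$. Hence our surjection is
proportional to the map
$\Delta(\omega_k)\otimes\nabla(\mu)\to L(\omega_k)\otimes\nabla(\mu)\to\nabla(\mu+\omega_k)$
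given by multiplication.
\end{proof}

\subsection{Minors for $G=E_8(\K)$}\label{sec:minors}
In this and the next two subsections, $G=E_8(\K)$ and $p\ge5$. We first show
that completeness spreads from the branch node $\alpha_4$ along the three arms
of the Dynkin diagram.

Let $i_1,\ldots,i_k$, where $k\ge2$, be an initial segment of one of the
sequences $(2,4)$, $(1,3,4)$, $(8,7,6,5,4)$. Put $\pi_s:=\omega_{i_s}$ and
$\pi_0:=0$. For $1\le s<k$, the reflection in $\alpha_{i_s}$ interchanges the
$s$th and the $(s+1)$st of the weights
$\pi_1-\pi_0,\ldots,\pi_k-\pi_{k-1}$ and fixes the others. So these are
extremal weights of $\Delta(\pi_1)$. Choose $u_s\in\Delta(\pi_1)$ and
$y_s\in\nabla(\pi_1)$ of weight $\pi_s-\pi_{s-1}$ with $\<y_s,u_s\>=1$.

The only weights of $\Delta(\pi_1)$ above that of $u_s$ are those of
$u_1,\ldots,u_{s-1}$. Hence $u_1\wedge\cdots\wedge u_r$ and
$y_1\wedge\cdots\wedge y_r$ are primitive of weight $\pi_r$ for $r\le k$.
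By~\eqref{eq:transpose}, the minors
$$
|x_1,\ldots,x_r|(g):=\det\bigl(\<x_a,gu_b\>\bigr)_{1\le a,b\le r}
$$
define a homomorphism $\Lambda^r\nabla(\pi_1)\to\nabla(\pi_r)$, and
$|y_1,\ldots,y_r|=f_{\pi_r}$. For $r<p$, the module $\Lambda^r\nabla(\pi_1)$
is a summand of a tensor power, so this homomorphism is surjective by
Lemma~\ref{lem:onto}. Cramer's rule gives
\begin{multline}\label{eq:Cramer}
|z_1,\ldots,z_k|\,|x_1,\ldots,x_{k-1}|\\
=\sum_{a=1}^k(-1)^{k-a}\,|x_1,\ldots,x_{k-1},z_a|\,
|z_1,\ldots,\widehat{z_a},\ldots,z_k|
\end{multline}
for all $x_a,z_a\in\nabla(\pi_1)$.

\begin{lemma}\label{lem:arms}
Suppose that some complete weight has all coefficients in $\{0,1\}$ and
coefficient $1$ at $\omega_4$. Then $\rho$ is complete.
\end{lemma}
\begin{proof}
Take $z_a=y_a$ in~\eqref{eq:Cramer}. The minors
$|y_1,\ldots,\widehat{y_a},\ldots,y_k|$ have weights conjugate to $\pi_{k-1}$,
so they belong to $L(\pi_{k-1})$. The minors $|x_1,\ldots,x_{k-1}|$ span
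$\nabla(\pi_{k-1})$, as $k-1\le4<p$. Thus $f_{\pi_k}\nabla(\pi_{k-1})$ is
contained in the $G$-module $L(\pi_{k-1})\nabla(\pi_k)$, and
Lemma~\ref{lem:span} yields
$$
L(\pi_k)\nabla(\pi_{k-1})\subset L(\pi_{k-1})\nabla(\pi_k).
$$
By Lemma~\ref{lem:enlarge}\ref{enl:2}, we can now add the missing fundamental
weights one at a time, moving outwards from $\omega_4$.
\end{proof}

\subsection{Linkage for $G=E_8(\K)$}
Normalize the inner product by $(\alpha,\alpha)=2$ for roots. Then
$(\rho,\rho)=620$, and the $(\omega_i,\omega_j)$ are the entries of the
inverse Cartan matrix~\cite[Planche VII]{Bourbaki}. Put
$$
q(\lm):=\tfrac12(\lm,\lm)+(\lm,\rho)
=\tfrac12\bigl((\lm+\rho,\lm+\rho)-620\bigr).
$$
We have $q(\lm+\mu)=q(\lm)+q(\mu)+(\lm,\mu)$, and $q(\kappa)<q(\lm)$ for
dominant $\kappa<\lm$. If $L(\kappa)$ is a composition factor of
$\nabla(\lm)$, then the linkage principle~\cite[II.6.13]{Jantzen} says that
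\begin{equation}\label{eq:linkage}
\kappa+\rho\in w(\lm+\rho)+p\,\Z\Sigma
\end{equation}
for some element $w$ of the Weyl group. It follows that
$q(\kappa)\equiv q(\lm)\pmod p$.

Table~2 contains all dominant weights with $q\le180$. Next to each $\lm$ are
those of the numbers $q(\lm)$, $q(\lm+\omega_8)$, $q(\lm+2\omega_8),\ldots$
that do not exceed $180$. The table is obtained from the values $q(\omega_i)$
by the addition formula above.

\begin{center}
\small\extrarowheight=2pt
\begin{tabular}{|l|l||l|l||l|l|}
\hline
$\lm$&$q$&$\lm$&$q$&$\lm$&$q$\\
\hline
$0$&0, 30, 62, 96, 132, 170&$\omega_5$&120, 155&$3\omega_1$&156\\
$\omega_1$&48, 80, 114, 150&$\omega_1+\omega_2$&125, 160&$\omega_6+\omega_7$&158\\
$\omega_7$&60, 93, 128, 165&$2\omega_7$&126, 162&$\omega_3+\omega_7$&166\\
$\omega_2$&72, 105, 140, 177&$\omega_2+\omega_7$&138, 174&$2\omega_1+\omega_7$&168\\
$\omega_6$&90, 124, 160&$\omega_1+\omega_6$&144, 180&$\omega_2+\omega_6$&171\\
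$\omega_3$&98, 132, 168&$\omega_4$&150&$\omega_1+\omega_5$&176\\
$2\omega_1$&100, 134, 170&$2\omega_2$&152&$\omega_2+\omega_3$&180\\
$\omega_1+\omega_7$&112, 147&$\omega_1+\omega_3$&153&&\\
\hline
\multicolumn{6}{c}{\footnotesize Table 2}
\end{tabular}
\end{center}

\begin{lemma}\label{lem:1319}
The weight $\omega_1+\omega_4$ is complete for $p=13$, and
$\omega_4+\omega_8$ is complete for $p=19$.
\end{lemma}
\begin{proof}
Let $\mu:=\omega_1$ for $p=13$ and $\mu:=\omega_8$ for $p=19$. Then
$\nabla(\mu)=L(\mu)$ by Proposition~\ref{prop:fundamental}. So
$C:=\nabla(\omega_4+\mu)/S(\omega_4+\mu)$ is a quotient of
$(\nabla(\omega_4)/L(\omega_4))\otimes\nabla(\mu)$.

Suppose that $C\ne0$. A composition factor of $C$ occurs in
$\nabla(\kappa)\otimes\nabla(\mu)$ for some composition factor $L(\kappa)$ of
$\nabla(\omega_4)/L(\omega_4)$. Hence it occurs in a factor $\nabla(\kappa')$
of a good filtration of this tensor product. Here $\kappa'-\kappa$ is a weight
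of $\nabla(\mu)$, as in characteristic $0$. We obtain
\begin{gather*}
q(\kappa)<150,\qquad q(\kappa)\equiv150\pmod p,\\
q(\kappa')\le q(\kappa+\mu),\qquad q(\kappa')\equiv q(\omega_4+\mu)\pmod p,\\
(\kappa'-\kappa,\kappa'-\kappa)\le(\mu,\mu).
\end{gather*}

{\it Case 1: $p=13$.} By Table~2, $\kappa$ is $\omega_2$, $\omega_3$ or
$\omega_6+\omega_8$. So $q(\kappa')\le180$ and
$q(\kappa')\equiv208\equiv0\pmod{13}$, whence $\kappa'$ is $0$ or $3\omega_1$.
The squared lengths of $\kappa'-\kappa$ are $8,14,22$ for $\kappa'=0$ and
$14,8,10$ for $\kappa'=3\omega_1$. All of them exceed $(\mu,\mu)=4$.

{\it Case 2: $p=19$.} Now $\kappa$ is $\omega_7+\omega_8$ or
$\omega_1+\omega_7$. So $q(\kappa')\le147$ and
$q(\kappa')\equiv186\pmod{19}$, whence $\kappa'=\omega_2$. For both values of
$\kappa$, the squared length of $\kappa'-\kappa$ is $4$, while $(\mu,\mu)=2$.

Both cases are impossible, so $C=0$.
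\end{proof}

\subsection{The case $G=E_8(\K)$ and $p=5$}

\begin{lemma}\label{lem:78}
For $p=5$, the weight $\omega_7+\omega_8$ is complete.
\end{lemma}
\begin{proof}
Identify $\nabla(\omega_8)=L(\omega_8)$ with the Lie algebra $\g$ of $G$. The
module $\Lambda^2\g$ is tilting of dimension $30628$ and has highest weight
$\omega_7$. Its highest weight vector generates a submodule
$D\cong\Delta(\omega_7)$ of dimension $30380$. The Lie bracket
$\Lambda^2\g\to\g$ is surjective and kills $D$. Since $\dim\g=248$, its kernel
is $D$.

We use the minors of Section~\ref{sec:minors} for the sequence $(8,7)$. They
map $\Lambda^2\g$ onto $\nabla(\omega_7)$ and $D$ onto $L(\omega_7)$. Hence
there is a surjective homomorphism
$$
\psi:\g\otimes\g\to C:=\nabla(\omega_7+\omega_8)/S(\omega_7+\omega_8)
$$
that takes $[x,y]\otimes z$ to the class of $|x,y|\,z$. By~\eqref{eq:Cramer}
with $k=2$,
\begin{equation}\label{eq:cyclic}
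\psi\bigl([x,y]\otimes z+[y,z]\otimes x+[z,x]\otimes y\bigr)=0 .
\end{equation}

A composition factor $L(\kappa)$ of $C$ satisfies
$q(\kappa)\le q(2\omega_8)=62$ and $q(\kappa)\equiv93\pmod5$. By Table~2,
$\kappa=\omega_1$. So it suffices to show that $\psi$ kills the weight space
of weight $\omega_1$. As $(\omega_1,\omega_1)=4$, this space is spanned by
tensors $X_\beta\otimes X_\gamma$ of root vectors with $(\beta,\gamma)=0$. The
roots orthogonal to $\gamma$ form a system of type $E_7$. Thus
$X_\beta=\pm[X_{\beta'},X_{\beta''}]$ for some roots $\beta',\beta''$
orthogonal to $\gamma$. Both $X_{\beta'}$ and $X_{\beta''}$ commute with
$X_\gamma$, so~\eqref{eq:cyclic} gives $\psi(X_\beta\otimes X_\gamma)=0$.
\end{proof}

\begin{lemma}\label{lem:488}
For $p=5$, the module $\Delta(\omega_4+2\omega_8)$ is irreducible.
\end{lemma}
\begin{proof}
Put $\lm:=\omega_4+2\omega_8$, so that $q(\lm)=224$. Suppose that $L(\kappa)$
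with $\kappa<\lm$ is a composition factor. Write $\alpha_{ij\ldots}$ for
$\alpha_i+\alpha_j+\cdots$. The roots
$$
\alpha_{2456},\quad\alpha_{1345},\quad\alpha_{678},\quad\alpha_{2345},\quad
\alpha_{4567},\quad\alpha_{1234},\quad\alpha_{3456},
$$
in this order, form a simple system of a subsystem $\Psi$ of type $A_7$. Each
of them has inner product $5$ with $\lm+\rho$. By~\eqref{eq:linkage}, the
inner products of $\kappa+\rho$ with the roots of $w\Psi$ are multiples of
$5$. They are nonzero, as $\kappa$ is dominant. So the projection of
$\kappa+\rho$ to the span of $w\Psi$ is $5$ times a regular integral weight of
$A_7$. Such a weight has squared length at least $42$, the value for the
half-sum of the positive roots. Hence $2q(\kappa)+620\ge25\cdot42$, that is,
$q(\kappa)\ge215$. It follows that $q(\lm)-q(\kappa)=5$.

Put $\gamma:=\lm-\kappa=\sum_in_i\alpha_i$. Then
\begin{equation}\label{eq:five}
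5=(\gamma,\rho)+(\gamma,\kappa)+\tfrac12(\gamma,\gamma),
\end{equation}
so $\sum_in_i\le4$. Since $\kappa$ is dominant, we have
$(\gamma,\alpha_4)\le1$, $(\gamma,\alpha_8)\le2$ and $(\gamma,\alpha_i)\le0$
for all other $i$. The first inequality forces $n_4\le1$. If $n_8\ge2$, then
the second one forces $\gamma=2\alpha_7+2\alpha_8$, contrary to
$(\gamma,\alpha_7)\le0$. So $n_8\le1$, and
$$
2\le(\gamma,\gamma)\le(\gamma,\lm)=n_4+2n_8\le3 .
$$
Thus $\gamma$ is a root with $n_8=1$ and height at most $4$, that is,
$\gamma=\alpha_j+\cdots+\alpha_8$ with $j\ge5$. As $(\gamma,\alpha_j)>0$, we
get $j=8$. But then the right-hand side of~\eqref{eq:five} equals $2$.
\end{proof}

\begin{lemma}\label{lem:478}
For $p=5$, the weight $\omega_4+\omega_7+\omega_8$ is complete.
\end{lemma}
\begin{proof}
Put $X:=X_{-\alpha_8,1}$. Let $\partial$ be the derivation of $\K[G]$ given by
$(\partial f)(g)=\frac d{dt}f(gx_{-\alpha_8}(t))|_{t=0}$. For
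$f\in\nabla(\lm)$, we have $(\partial f)(g)=\<f,gXe^+_\lm\>$. In particular,
$\partial$ vanishes on $\nabla(\omega_4)$.

Let $\lm$ be $2\omega_8$ or $\omega_4+2\omega_8$. The vectors
$$
u:=2e^+_\lm\otimes Xe^+_{\omega_8}-Xe^+_\lm\otimes e^+_{\omega_8},\qquad
x:=2f_\lm\otimes Xf_{\omega_8}-Xf_\lm\otimes f_{\omega_8}
$$
are primitive of weight $\lm+\omega_7-\omega_8$, and $\<x,u\>=6\ne0$.
By~\eqref{eq:transpose} and Lemma~\ref{lem:onto}, the map
$$
\nabla(\lm)\otimes\nabla(\omega_8)\to\nabla(\lm+\omega_7-\omega_8),\qquad
f\otimes z\mapsto2f\,\partial z-z\,\partial f,
$$
is a surjective homomorphism. By Lemma~\ref{lem:488}, we have
$\nabla(\omega_4+2\omega_8)=L(\omega_4)\nabla(2\omega_8)$. Therefore
$\nabla(\omega_4+\omega_7+\omega_8)$ is spanned by the functions
$$
2hf\,\partial z-z\,\partial(hf)=h\,(2f\,\partial z-z\,\partial f),
$$
where $h\in L(\omega_4)$, $f\in\nabla(2\omega_8)$ and $z\in\nabla(\omega_8)$.
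They lie in $L(\omega_4)\nabla(\omega_7+\omega_8)$, which equals
$S(\omega_4+\omega_7+\omega_8)$ by Lemma~\ref{lem:78}.
\end{proof}

\subsection{Proof of the conjectures for regular weights}
We return to arbitrary $G$ and $p$.

\begin{lemma}\label{lem:Levi}
Let $G_J$ be the subgroup generated by the root subgroups of $\pm\alpha_j$
with $j\in J\subset\{1,\ldots,\ell\}$. If $\omega$ is complete for $G$, then
its restriction is complete for $G_J$.
\end{lemma}
\begin{proof}
The $G_J$-submodule of $\Delta(\omega)$ generated by $e^+_\omega$ is the Weyl
module of $G_J$ \cite[II.5.21]{Jantzen}. Let $F\in\U^-$ be a weight element of
the hyperalgebra of $G_J$ with $Fe^+_\omega\ne0$. By
Corollary~\ref{cor:complete}, the pair $(F,\omega)$ is simply reducible for
$G$. A step~(a) with $m=1$ and a root not belonging to $G_J$ would give zero
for reasons of weight, so no such step occurs. Restricting all weights, we get
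a simple reduction for $G_J$. Now apply Corollary~\ref{cor:complete} to $G_J$.
\end{proof}

\begin{theorem}\label{thm:regular}
Conjectures~\ref{conj:A} and~\ref{conj:B} hold at a dominant weight $\omega$
in each of the following cases:
\begin{enumerate}
\item\label{reg:1} $\omega$ is regular and $p\ne3$;
\item\label{reg:2} $\omega$ is regular and all components of $\Sigma$ are classical;
\item\label{reg:3} all coefficients of $\omega$ are at least $2$.
\end{enumerate}
For $G=G_2(\K)$ and $p=3$, both conjectures fail at $\rho$.
\end{theorem}
\begin{proof}
We use Corollary~\ref{cor:complete}. If $G$ is a direct product, then
$\nabla(\omega)$ and $S(\omega)$ are the tensor products of the corresponding
modules for the factors. So we may assume that $\Sigma$ is irreducible. By
Lemma~\ref{lem:enlarge}\ref{enl:3}, in cases \ref{reg:1} and~\ref{reg:2} it is
enough to prove that $\rho$ is complete.

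For $p=0$, this follows from Theorem~\ref{thm:answer}, and for $p=2$ from
Corollary~\ref{cor:Steinberg}. Let $p$ be odd. Theorem~\ref{thm:answer} covers
types A, B and D, and also $G_2$ and $F_4$ for $p\ge5$. Lemma~\ref{lem:C}
covers type C.

Let $\Sigma=E_8$ and $p\ge5$. A weight as in Lemma~\ref{lem:arms} is provided
by Lemma~\ref{lem:478} for $p=5$ and by Lemma~\ref{lem:1319} for $p=13,19$.
For all other $p$, we can take $\omega_4$ by
Proposition~\ref{prop:fundamental}. So $\rho$ is complete for $E_8$, and hence
for $E_6$ and $E_7$ by Lemma~\ref{lem:Levi}. This proves \ref{reg:1}
and~\ref{reg:2}.

Case~\ref{reg:3} follows from~\ref{reg:1} if $p\ne3$ and from
Corollary~\ref{cor:Steinberg} if $p=3$. Finally, for $G_2$ and $p=3$, both
$L(\omega_1)$ and $L(\omega_2)$ have dimension $7$. Hence
$\dim S(\rho)\le49<64=\dim\nabla(\rho)$.
\end{proof}

Let $N(p)$ be the least nonnegative integer such that, for every $G$ in
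characteristic $p$, the conjectures hold at all weights with coefficients at
least $N(p)$. Theorems~\ref{thm:answer} and~\ref{thm:regular} show that
$N(0)=0$, $N(3)=2$ and $N(p)=1$ for every prime $p\ne3$.

\section{Appendix: List of Notations}\label{sec:notation}

\noindent
\begin{tabular}{p{2.7cm}p{9cm}}
$\U$, $\U^-$, $\U^0$ & hyperalgebra of $G$ and its subalgebras, Section~\ref{Introduction};\\[3pt]
$\Delta(\omega)$, $\nabla(\omega)$, $L(\omega)$ & Weyl, co-Weyl and simple modules;\\[3pt]
$e^+_\omega$, $f_\omega$ & highest weight vectors of $\Delta(\omega)$ and $\nabla(\omega)$, with $\<f_\omega,e^+_\omega\>=1$;\\[3pt]
$\rr^\omega_{\alpha,m}$ & raising operator on $\U^-$, see~\eqref{eq:r};\\[3pt]
$S(\omega)$ & product of simple fundamental modules, Definition~\ref{def:complete};\\[3pt]
$\St$ & Steinberg module $\Delta((p-1)\rho)$;\\[3pt]
$\widetilde F$, $\widetilde\omega$ & substitution~\eqref{eq:tilde};\\[3pt]
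$\Delta_2(t)$ & Weyl module of $\SL_2$;\\[3pt]
$|x_1,\ldots,x_r|$ & minor, Section~\ref{sec:minors};\\[3pt]
$q(\lm)$ & $\frac12(\lm,\lm)+(\lm,\rho)$.
\end{tabular}

\end{document}
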